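\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\spr}{\operatorname{spr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Extremal quasiconformal reflection across a rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the least dilatation $Q(m)$ of a quasiconformal reflection across the boundary of a rectangle of aspect ratio $m$, whose value has been known only near the square. For all $m\ge m_0$, where $2<m_0\le10$, we determine $Q(m)$ and the unique extremal reflection from the positive eigenfunction of an explicit integral system. It follows that $Q(m)/m\to0.8637\ldots$, the reciprocal of the first eigenvalue of the half Laplacian on $(-1,1)$. For $m$ slightly below $m_0$ we prove that Ahlfors' lower bound is not attained. Thus the Grunsky and Teichm\"uller norms of a rectangle can differ, contrary to a published assertion. The proofs rest on a monotonicity property of the Neumann--Poincar\'e operator.
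\end{abstract}

\section{Introduction}

A Jordan curve is a quasicircle exactly when it admits a quasiconformal reflection \cite{Ah63}. The smallest dilatation of such a reflection, called the reflection coefficient, measures how far the curve is from a circle. Computing it for a given curve is a classical extremal problem, surveyed in \cite{Kr05,Ku88}. Exact values are rare. Among bounded polygons, the main solved case is that of polygons with an inscribed circle \cite{We}.

The standard lower bound comes from potential theory. Ahlfors \cite{Ah52} compared the reflection coefficient with the Fredholm eigenvalue of the curve, which is determined by the spectral radius of the Neumann--Poincar\'e (NP) operator. This spectral radius is also the norm of the Grunsky matrix of the exterior conformal map \cite{Ku82,Sc}. When Ahlfors' inequality is an equality, the nonlinear extremal problem reduces to a linear eigenvalue problem.

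For rectangles, the reflection coefficient is known if the aspect ratio is less than $1.037$. For long rectangles the available upper and lower bounds differ by a factor of four \cite{We}, and the determination of the coefficient is listed as an open problem in \cite{NSV} and \cite[p.~455, Problem (20)]{HKV}. K\"uhnau also asked whether the extremal reflection across a long rectangle comes from a holomorphic quadratic differential (see \cite{Kr18b}). We solve the problem for long rectangles and exhibit the differential.

Our tool is the sign of the first NP eigenfunction. It is known that an eigenfunction generates an extremal reflection when its holomorphic completion is univalent \cite{Krz,Ku82}; the difficulty is to decide when this happens. The relevant NP kernel for a rectangle changes sign, so the Perron--Frobenius theorem does not apply directly. We show that after one iteration the kernel is monotone along the short sides. This yields a positive eigenfunction for long rectangles. It also shows that, as the rectangle is shortened, positivity can first fail only at the midpoints of the short sides.

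We obtain three results. First, there is $m_0\in(2,10]$ such that Ahlfors' inequality is an equality for every aspect ratio $m\ge m_0$, and the extremal reflection is a Teichm\"uller map written in terms of the eigenfunction. Second, the reflection coefficient is $m/\mu+O(\sqrt m)$, where $\mu=1.15777\ldots$ is the first eigenvalue of the half Laplacian on $(-1,1)$. Third, Ahlfors' inequality is strict on an interval of aspect ratios immediately below $m_0$. The last result disproves the assertion in \cite{Kr04,Kr18a} that equality holds for all rectangles and all convex quadrilaterals.

Section 2 formulates the problem and collects the facts about the NP operator that we need. Section 3 discusses earlier results. Long rectangles are treated in Section 4. In Section 5 we continue the solution down to $m_0$ and prove the strict inequality. Section 6 states what remains open.

\section{Preliminary}

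\subsection{Problem formulation}

For $m\ge1$ let $\Om=(-m,m)\times(-1,1)\subset\CC$, $\Gamma=\partial\Om$ and $\Om^*=\widehat\CC\setminus\overline\Om$. A \emph{reflection} across $\Gamma$ is a sense-reversing quasiconformal homeomorphism of $\widehat\CC$ that fixes every point of $\Gamma$. It interchanges $\Om$ and $\Om^*$. We write $Q=Q(m)$ for the least maximal dilatation of a reflection. The minimum is attained by compactness.

For real $h\in H^{1/2}(\Gamma)$, let $D(h)$ and $D^*(h)$ be the Dirichlet integrals of the harmonic extensions of $h$ to $\Om$ and $\Om^*$. Put
\[
\Lambda=\Lambda(m)=\sup_{h\ne{\rm const}}\frac{D^*(h)}{D(h)} .
\]
A $K$-quasiconformal map changes Dirichlet integrals by a factor of at most $K$. The Dirichlet principle therefore gives Ahlfors' inequality
\begin{equation}\label{ahlfors}
Q^{-1}D(h)\le D^*(h)\le Q\,D(h),\qquad\text{and so}\qquad \Lambda\le Q .
\end{equation}
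The number $\varkappa=(\Lambda-1)/(\Lambda+1)$ is the reciprocal of the Fredholm eigenvalue of $\Gamma$. It equals the Grunsky norm of the conformal map of $\{|w|>1\}$ onto $\Om^*$, whereas $(Q-1)/(Q+1)$ is the Teichm\"uller norm of that map \cite{Ku82,Sc}. We seek $Q$ and the reflections that attain it.

\subsection{The Neumann--Poincar\'e operator}\label{sec:np}

Let $\nu$ be the outward unit normal, and set
\[
\mathcal S\vp(z)=\frac1{2\pi}\int_\Gamma\log|z-\zeta|\,\vp(\zeta)\,ds,\qquad
T\vp(z)=\frac1\pi\int_\Gamma\frac{\langle z-\zeta,\nu_z\rangle}{|z-\zeta|^2}\,\vp(\zeta)\,ds .
\]
Thus $T$ is twice the NP operator, and $\partial_\nu\mathcal S\vp|^\pm=\frac12(T\pm I)\vp$, where $+$ denotes the exterior side. On the space $H_0^{-1/2}(\Gamma)$ of densities with mean zero, $T$ is self-adjoint for the norm given by $(D+D^*)(\mathcal S\vp)$. Its quadratic form is $(D^*-D)(\mathcal S\vp)$, so the top of its spectrum is $\varkappa$; see \cite{KPS,PP}. Since all angles of $\Om$ are right angles, the essential spectrum is $[-\frac12,\frac12]$ by \cite{PP}.

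We also use $T$ on $L^1(\Gamma)$, by a splitting that goes back to Radon. Let $m\ge2$. Write $T=T_0+T_1$, where $T_0$ retains the pairs of points that lie on adjacent sides within distance $1$ of the common corner. If the source and the target are at distances $t$ and $s$ from the corner, the kernel of $T_0$ is $t/(\pi(t^2+s^2))$. By Minkowski's inequality,
\begin{equation}\label{T0}
\|T_0\|_{L^p\to L^p}\le\frac1\pi\int_0^\infty\frac{t^{1-1/p}}{t^2+1}\,dt=\frac1{2\sin(\pi/2p)} ,
\end{equation}
which equals $\frac12$ at $p=1$. The kernel of $T_1$ is bounded and piecewise uniformly continuous. Hence $T_1$ is compact on $L^1$ and maps $L^1$ into $L^\infty$.

It follows that every $\rho>\frac12$ in the $L^1$ spectrum of $T$ is an isolated eigenvalue of finite multiplicity. By inverting $\rho-T_0$, we see that its eigenfunctions and generalized eigenfunctions lie in $L^p(\Gamma)\subset H^{-1/2}(\Gamma)$ for some $p>1$.

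\subsection{Holomorphic eigenfunctions}\label{sec:hol}

Suppose that $T\vp=\rho\vp$, where $0<\rho<1$ and $\vp\in H_0^{-1/2}(\Gamma)$ is real and nonzero. Put
\[
K=\frac{1+\rho}{1-\rho},\qquad L_K(\xi+i\eta)=\xi-iK\eta,\qquad u=-\mathcal S\vp .
\]
The jump relations give
\begin{equation}\label{jump}
\partial_\nu u|^-=\tfrac{1-\rho}2\,\vp,\qquad \partial_\nu u|^+=-K\,\partial_\nu u|^- .
\end{equation}
In particular $D^*(u)=KD(u)$, so that $K\le\Lambda\le Q$.

Let $f$ and $g$ be holomorphic in $\Om$ and $\Om^*$, respectively, with real part $u$. We normalize by $\Im f(0)=0$. By \eqref{jump} and the Cauchy--Riemann equations, the constant in $g$ can be chosen so that
\begin{equation}\label{conj}
g=L_K\circ f\quad\text{and}\quad \partial_s\Im f=\tfrac{1-\rho}2\,\vp\qquad\text{on }\Gamma ,
\end{equation}
where $s$ is counterclockwise arc length. If $\vp\in L^p$ with $p>1$, then $f$ and $g$ are continuous up to $\Gamma$.

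The next lemma belongs to the circle of ideas in \cite{Krz,Ku82,Ku86}. We include the short proof.

\begin{lemma}\label{lem:match}
If $\Phi$ is a $K$-quasiconformal reflection, then $g\circ\Phi=L_K\circ f$ in $\Om$, and $\rho$ is a simple eigenvalue.
\end{lemma}

\begin{proof}
The function $\Re f\circ\Phi^{-1}$ on $\Om^*$ has trace $u$ and Dirichlet integral at most $KD(u)=D^*(u)$. Hence it equals $\Re g$.

Let $v$ be the trace of $\Im f$. Conjugate functions have equal Dirichlet integrals, so $D(v)=D(u)$ and $K^2D^*(v)=D^*(u)$. Thus $D(v)=KD^*(v)$. The function $-K^{-1}\Im g\circ\Phi$ on $\Om$ has trace $v$ and Dirichlet integral at most $KD^*(v)=D(v)$. Hence it equals $\Im f$.

Let $f_1,g_1$ come from a second eigenfunction for $\rho$. Near a point where $f'\ne0$, write $f_1=F\circ f$. By the first assertion, $g_1=(L_K\circ F\circ L_K^{-1})\circ g$ near the reflected point. So $F$ and $L_K\circ F\circ L_K^{-1}$ are both holomorphic. As $K>1$, this forces $F'$ to be real, and hence constant. By \eqref{jump}, the two eigenfunctions are proportional.
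\end{proof}

\section{Previous studies}

Earlier work follows two directions. One gives values and estimates of $Q$ and $\Lambda$. The other concerns equality in \eqref{ahlfors}.

\subsection{Values and estimates}

Werner \cite{We} proved that $Q=\Lambda=2/a-1$ for a polygon with an inscribed circle and least angle $\pi a$. For rectangles he obtained
\[
Q=3\quad(1\le m<1.037),\qquad Q>3\quad(m>2.76),\qquad \frac\pi4\,m<Q<\pi m\quad(m>1).
\]
Estimates for isosceles trapezoids are given in \cite{KKN,NSV}.

Helsing, Kang and Lim \cite{HKL} showed that long rectangles have NP eigenvalues outside the essential spectrum. Their computations indicate that the first one appears near $m=2.2$. Ando, Kang and Miyanishi \cite{AKM} studied thin rectangles through the Poisson kernel that couples the two long sides, and this kernel plays the same role below.

\subsection{Equality in Ahlfors' inequality}

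K\"uhnau \cite{Ku86} showed, for analytic curves, that equality requires the extremal quadratic differential to be a square. Krushkal asserted that $Q=\Lambda$ for every rectangle \cite{Kr04}, and later for every convex quadrilateral \cite[Theorem 4]{Kr18a}. In \cite[Theorem 1]{Kr18b} he asserted that the extremal map is never of Teichm\"uller type for a bounded convex quadrilateral, which would answer K\"uhnau's question negatively.

Theorem \ref{thm:short}(b) below contradicts the equality assertions, and Theorem \ref{thm:long} contradicts the last one. We use no result from these three papers. We note that when $Q>3$, the existence of some Teichm\"uller extremal can also be inferred from Strebel's frame mapping criterion \cite{St}. That argument identifies neither the differential nor the value of $Q$.

\section{Reflection across a long rectangle}

From now on $m\ge2$, unless stated otherwise. We first construct an eigenfunction that is positive on the right half of $\Gamma$. We then turn it into a reflection.

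\subsection{A positive eigenfunction}

Consider densities $\vp$ that are odd in $x$ and even in $y$. Such a density is determined by
\[
\alpha(x)=\vp(x,1)\quad(0<x<m),\qquad \beta(y)=\vp(m,y)\quad(0<y<1).
\]
We introduce the kernels
\[
\Pi_h(t)=\frac h{t^2+h^2},\qquad \om_{c,h}(x)=\Pi_h(x-c)-\Pi_h(x+c),\qquad
k_y(t)=\frac t{t^2+(1-y)^2}+\frac t{t^2+(1+y)^2}.
\]
The equation $T\vp=\rho\vp$ becomes
\begin{equation}\label{system}
\rho\,\alpha=P\alpha+B\beta,\qquad \rho\,\beta=A\alpha-E\beta,
\end{equation}
where
\begin{align*}
P\alpha(x)&=\frac1\pi\int_0^m\om_{c,2}(x)\,\alpha(c)\,dc,\\
B\beta(x)&=\frac1\pi\int_0^1\big[\om_{m,1-y}(x)+\om_{m,1+y}(x)\big]\beta(y)\,dy,\\
A\alpha(y)&=\frac1\pi\int_0^m\big[k_y(m-x)-k_y(m+x)\big]\alpha(x)\,dx,\\
E\beta(y)&=\frac1\pi\int_0^1\big[\Pi_{2m}(y-y')+\Pi_{2m}(y+y')\big]\beta(y')\,dy'.
\end{align*}
The operators $P,B,E$ are positive, while the kernel of $A$ changes sign. The kernel of $E$ is even and concave in $y\in[-1,1]$, because $\Pi_{2m}$ is concave on $[-2,2]$.

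\begin{definition}
Let $\mathcal M$ be the set of $m\ge2$ for which \eqref{system} has a nonzero, nonnegative solution $(\alpha,\beta)\in L^1(0,m)\times L^1(0,1)$ with $\rho>\frac12$.
\end{definition}

Let $\Gamma_+$ be the right half of $\Gamma$. For $\zeta\in\Gamma_+$, let $\theta(\zeta)$ be the angle that the segment $[-i,i]$ subtends at $\zeta$. The kernel of $T$, integrated in $z$ over an arc, is $1/\pi$ times the angle that the arc subtends at the source. So a unit source at $\zeta$ sends mass $1-\theta(\zeta)/\pi$ to $\Gamma_+$, and its negative mirror image sends mass $-\theta(\zeta)/\pi$. Since $\theta\ge\arctan(2/m)$, integrating the eigenvalue equation over $\Gamma_+$ gives
\begin{equation}\label{mass}
\rho\le1-\frac2\pi\arctan\frac2m\qquad\text{for every nonzero nonnegative solution.}
\end{equation}
In particular $\rho<1$, and $2\notin\mathcal M$.

The following lemma is the central estimate. At $y=0$, a quotient $F'(y)/y$ means $F''(0)$.

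\begin{lemma}\label{lem:mono}
Let $\om$ be either $\om_{m,h}$ with $0<h\le2$, or $\om_{c,2}$ with $0<c\le m$. Then $(A\om)'(y)/y>0$ for $0\le y<1$.
\end{lemma}

\begin{proof}
Fix $y$ and put $\sigma=1-y^2$. Define the odd function $\kappa(t)=\frac{\sigma}{2y}\partial_yk_y(t)$, taking the limit if $y=0$. We must show that
\[
I:=\int_0^m\big[\kappa(m-x)-\kappa(m+x)\big]\om(x)\,dx>0 .
\]
Direct computation gives
\begin{equation}\label{H}
H(t):=\int_0^t\kappa=1+\frac{\sigma(t^2-\sigma)}{(t^2+\sigma)^2+4y^2t^2}.
\end{equation}
Moreover, $\kappa>0$ on $(0,\tau)$ and $\kappa<0$ on $(\tau,\infty)$, where $\tau^2=\sigma+2\sqrt\sigma\le3$. Consequently
\begin{equation}\label{Hbounds}
0<H(t)\le\tfrac98\quad(t>0),\qquad 1\le H(t)\le1+t^{-2}\quad(t\ge1).
\end{equation}

The function $\om_{m,h}$ increases on $(0,m)$. For the other family,
\begin{equation}\label{omega}
\om_{c,2}(x)=\frac{8cx}{((x-c)^2+4)((x+c)^2+4)} .
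\end{equation}
Its derivative has the sign of $(c^2+4)^2+2(c^2-4)x^2-3x^4$. So on $(0,\infty)$ it first increases and then decreases, with its maximum at a point less than $\sqrt{c^2+4}\le c+2$.

\smallskip\noindent\emph{Case 1: $\om=\om_{m,h}$, or $\om=\om_{c,2}$ with $m-c\le2$.}
Let $w(t)=\om(m-t)$. Since $\kappa(m+x)<0$, it suffices to prove that $\int_0^m\kappa w>0$.

Suppose first that $w(\tau)<w(0)$, which always holds for $\om_{m,h}$. Each superlevel set of $w$ is then an interval that either starts at $0$ or lies in $(0,\tau)$. The integral of $\kappa$ over any such interval is positive, and the claim follows.

Otherwise $\om=\om_{c,2}$ and $w\ge w(0)$ on $[0,\tau]$. By \eqref{omega},
\[
\frac{\om(x)}{\om(m)}=\frac{(m-c)^2+4}{(x-c)^2+4}\cdot\frac{x}{(x+c)^2+4}\cdot\Big(m+2c+\frac{c^2+4}m\Big)
\le2\cdot\frac1{2c+4}\cdot(4c+4)<4 .
\]
Together with \eqref{Hbounds}, this gives
\[
\int_0^m\kappa w\ge w(0)H(\tau)-4w(0)\big(H(\tau)-1\big)\ge\tfrac58\,w(0)>0 .
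\]

\smallskip\noindent\emph{Case 2: $\om=\om_{c,2}$ with $m-c\ge2$.}
Let $\kappa_2=\pi^{-1}\Pi_2*\kappa$. Extending the integral $I$ to $(0,\infty)$ and using that $\kappa$ is odd, we find
\begin{equation}\label{split}
I=\pi\big[\kappa_2(m-c)-\kappa_2(m+c)\big]+\int_0^\infty\kappa(t)\om(m+t)\,dt+\int_m^\infty\kappa(m+x)\om(x)\,dx .
\end{equation}
We estimate the three terms in turn.

The function $\kappa(t)$ is $\sigma$ times the mean of $-2\Re(t+ih)^{-3}$ over $|h-1|\le y$. The Poisson integral replaces $h$ by $h+2$. Hence $\kappa_2'(t)$ is $6\sigma$ times the mean of
\[
\frac{\cos4\vartheta}{(t^2+h^2)^2},\qquad \vartheta=\arctan\frac ht,
\]
over $|h-3|\le y$. For $t\ge2$ we have $\vartheta\le\arctan2<3\pi/8$, so $\cos4\vartheta$ is positive only if $\lambda:=8\vartheta/\pi<1$. In that case
\[
\tan\vartheta\,\cos4\vartheta\le(\sqrt2-1)\,\lambda(1-\lambda^2)<\tfrac16 .
\]
Thus $\cos4\vartheta\le t/(6h)$ in all cases. Since $(1-y^2)/(3-y)\le0.35$, we obtain
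\[
\kappa_2'(t)\le\frac{0.35\,t}{(t^2+4)^2}=-\frac{0.35}4\,\Pi_2'(t)\qquad(t\ge2).
\]
Integrating from $m-c$ to $m+c$ shows that the first term of \eqref{split} is at least $-0.28\,\om(m)$.

The function $\om$ decreases on $[m,\infty)$. By \eqref{Hbounds} and \eqref{omega}, the second term equals
\[
\int_0^\infty\big(-\om'(m+t)\big)H(t)\,dt\ge\om(m+1)\ge\frac{(m-c)^2+4}{(m-c+1)^2+4}\cdot\frac m{m+1}\,\om(m)\ge\frac8{13}\cdot\frac23\,\om(m).
\]
The third term is at least $-(H(2m)-1)\,\om(m)\ge-\om(m)/16$. Since $\frac{16}{39}-\frac1{16}-0.28>0$, we conclude that $I>0$.
\end{proof}

\begin{lemma}\label{lem:shape}
Let $m\in\mathcal M$, and let $(\alpha,\beta)$ be a corresponding solution. Then $\inf_{0<x<m}\alpha(x)/x>0$, and $\beta'(y)/y>0$ for $0\le y<1$. In particular, $\vp>0$ on $\Gamma_+$ except possibly at the point $m$.
\end{lemma}

\begin{proof}
The first assertion follows from the first equation of \eqref{system}, since $\om_{c,h}(x)/x$ is bounded below by a positive multiple of $c$ for $1\le h\le2$. Next,
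\[
\rho^2\beta=A(P\alpha+B\beta)-\rho E\beta .
\]
Here $P\alpha+B\beta$ is a nonzero positive superposition of the functions in Lemma \ref{lem:mono}, and $-E\beta$ is even and convex. This proves the second assertion.
\end{proof}

\begin{lemma}\label{lem:exist}
The set $\mathcal M$ contains $[10,\infty)$.
\end{lemma}

\begin{proof}
Let $m\ge10$. The solutions of \eqref{system} are the fixed points in $L^1(0,m)\times L^1(0,1)$ of
\[
M_\rho=\begin{pmatrix}\rho^{-1}P&\rho^{-1}B\\ \rho^{-2}AP&\rho^{-2}(AB-\rho E)\end{pmatrix}.
\]

\smallskip\noindent\emph{Step 1: $M_\rho$ is positive for $0<\rho\le1$.}
By Lemma \ref{lem:mono}, the kernels of $AP$ and $AB-E$ increase in the target variable $y$. So it suffices to consider $y=0$. We have $A\om(0)=\frac2\pi J(\om)$, where
\[
J(\om)=\int_0^md(t)\,\om(m-t)\,dt,\qquad d(t)=\frac t{t^2+1}-\frac{2m-t}{(2m-t)^2+1}.
\]
The function $d$ has the sign of $t(2m-t)-1$. Thus $d\ge0$ on $[1/m,m]$. On $[0,1/m]$ we have $d\ge-1/(2m)$, and on $[\frac12,1]$ we have $d>\frac13$.

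By \eqref{omega}, $|\om_{c,2}'/\om_{c,2}|\le1$ on $[m-1,m]$. Hence
\[
J(\om_{c,2})\ge\Big(\frac16-\frac e{2m^2}\Big)\min_{[m-1,m]}\om_{c,2}>0,
\]
and $AP$ is positive.

For every $h>0$ we have $\int_0^m\om_{m,h}\le\pi/2$, so $J(\om_{m,h})\ge-\pi/(4m)$. For $1\le h\le2$, we restrict the integral to $0<t<4$ and use
\[
\int_0^\infty\frac{t\,\Pi_h(t)}{t^2+1}\,dt=\frac{h\log h}{h^2-1}\ge\frac23\log2 .
\]
The tail $t>4$ of this integral is at most $\frac1{16}$. For $t\le4$, the subtracted terms in $d(t)$ and in $\om_{m,h}(m-t)$ are at most $\frac1{16}$ and $\frac1{128}$, respectively. Therefore
\[
J(\om_{m,h})\ge\frac23\log2-\frac1{16}-\frac\pi{32}-\frac{\log17}{256}>\frac14>\frac{3\pi}{4m}\qquad(1\le h\le2).
\]
It follows that the kernel of $AB$ at $y=0$ is at least $\frac2{\pi^2}\cdot\frac\pi{2m}=\frac1{\pi m}$. The kernel of $E$ there is at most $\frac1{\pi m}$. So $AB-E$ is positive, and hence so is $AB-\rho E$.

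\smallskip\noindent\emph{Step 2: a fixed point.}
Write $\spr$ for the spectral radius. The operators $P$ and $E$ are compact. By \eqref{T0}, $A$ and $B$ are compact perturbations of operators of norm at most $\frac12$. So the essential spectral radius of $M_\rho$ is at most $1/(4\rho^2)$, which is less than $1$ for $\rho>\frac12$. We use the Krein--Rutman theorem in the form of \cite{Nu}: if the spectral radius of a positive operator on $L^1$ exceeds its essential spectral radius, then it is an eigenvalue with a nonnegative eigenvector.

On odd extensions, the quadratic form of $P$ is that of the Fourier multiplier $e^{-2|\xi|}$. Test it on $\sin(\pi x/m)$, restricted to $(-m,m)$. The Jensen and Cauchy--Schwarz inequalities give
\[
\spr P\ge\rho_0:=e^{-2\pi/m}>\tfrac12 .
\]
By positivity, $\spr M_{\rho_0}\ge1$.

Suppose that $r=\spr M_1\ge1$. A nonnegative eigenvector satisfies $r\alpha=P\alpha+B\beta$ and $r\beta=rA\alpha-E\beta$. Thus $\alpha\le P\alpha+B\beta$ and $\beta\le A\alpha$. Integrate these inequalities and discard the negative mirror sources. Each remaining unit source contributes $1-\theta/\pi<1$, so we get $\int\alpha+\int\beta<\int\alpha+\int\beta$. This is absurd, and therefore $\spr M_1<1$.

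The spectrum of $M_\rho$ outside the disk of radius $1/(4\rho_0^2)<1$ consists of isolated eigenvalues, which depend continuously on $\rho\in[\rho_0,1]$. Hence $\spr M_\rho=1$ for some $\rho\in[\rho_0,1)$. The Krein--Rutman theorem provides the required fixed point.
\end{proof}

\subsection{Formula for the extremal reflection}

We can now solve the extremal problem.

\begin{theorem}\label{thm:long}
Let $m\in\mathcal M$; in particular, $m$ may be any number $\ge10$. Let $\rho$ and $(\alpha,\beta)$ be a nonnegative solution of \eqref{system}, and let $f,g$ be as in Subsection \ref{sec:hol}.
\begin{itemize}
\item[\rm(a)] The number $\rho$ is unique, the solution is unique up to a factor, and
\[
Q(m)=\Lambda(m)=K=\frac{1+\rho}{1-\rho}>3 .
\]
\item[\rm(b)] The functions $f$ and $g$ are univalent. The only extremal reflection is
\[
\Phi=g^{-1}\circ L_K\circ f\quad\text{in }\Om,\qquad \Phi=f^{-1}\circ L_K^{-1}\circ g\quad\text{in }\Om^* .
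\]
In $\Om$ it satisfies $\partial\Phi/\bar\partial\Phi=-\rho\,f'^2/|f'|^2$. Thus it is the Teichm\"uller map of the integrable, zero-free quadratic differential $f'(z)^2dz^2$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{conj} and Lemma \ref{lem:shape}, $\Im f$ increases strictly along $\Gamma_+$ from $-i$ to $i$. It takes equal values at $z$ and $-\bar z$. The function $\Re f=u$ takes opposite values at these two points, and
\begin{equation}\label{upos}
u(z)=\frac1{2\pi}\int_{\Gamma_+}\log\frac{|z+\bar\zeta|}{|z-\zeta|}\,\vp(\zeta)\,ds>0\qquad(\Re z>0).
\end{equation}
Hence $f$ is injective on $\Gamma$, and so is $g=L_K\circ f$.

By the argument principle, $f$ maps $\overline\Om$ homeomorphically onto a closed Jordan domain $\overline G$. Likewise, $g$ is holomorphic at $\infty$ and maps $\overline{\Om^*}$ homeomorphically onto $L_K(\overline G)$. So $\Phi$ is well defined, and it fixes $\Gamma$ pointwise. It is a $K$-quasiconformal reflection, which gives $Q\le K$. Since $K\le\Lambda\le Q$, the three numbers agree.

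Lemma \ref{lem:match} shows that $\rho$ is simple. Applied to any extremal reflection and to its inverse, the same lemma shows that this reflection equals $\Phi$. The formula for $\partial\Phi/\bar\partial\Phi$ follows from $L_K(w)=\frac{1-K}2w+\frac{1+K}2\bar w$.
\end{proof}

Let $\mu$ be the first Dirichlet eigenvalue of the half Laplacian on $(-1,1)$, that is,
\[
\mu=\inf_{0\ne w\in C_c^\infty(-1,1)}\frac{\int|\xi|\,|\hat w|^2\,d\xi}{\int|\hat w|^2\,d\xi},
\]
where the Fourier transform is unitary. It is known that $\mu=1.157773\ldots$ \cite{KKMS}.

\begin{theorem}\label{thm:asym}
We have $Q(m)\ge m/\mu$ for all $m\ge1$, and
\[
Q(m)\le\min\Big\{\frac m\mu+6\sqrt m,\ \frac\pi{\arctan(2/m)}-1\Big\}\qquad\text{for }m\ge10 .
\]
In particular, $Q(m)/m\to1/\mu=0.8637\ldots$ as $m\to\infty$.
\end{theorem}

\begin{proof}
Take $w\in C_c^\infty(-m,m)$. Let $h=w$ on the top side, $h=-w$ on the bottom side, and $h=0$ on the short sides. Integration along vertical segments gives $D(h)\ge2\int w^2$. Extend $h$ by Poisson integrals to the half-planes $|y|>1$, and by zero to the rest of $\Om^*$. This gives $D^*(h)\le2\int|\xi||\hat w|^2$. By \eqref{ahlfors} and scaling, $Q\ge m/\mu$.

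Now let $m\ge10$. The second upper bound follows from \eqref{mass} and Theorem \ref{thm:long}. For the first, let $v=\Im f$ on $\Gamma$. This function is even in $x$, odd in $y$, and nonnegative for $y>0$. We have $f-g=i(1+K)v$ on $\Gamma$ and $g(\infty)=0$. Cauchy's formula therefore gives
\[
f(z)=\frac{1+K}{2\pi}\int_\Gamma\frac{v(\zeta)\,d\zeta}{\zeta-z}\qquad(z\in\Om).
\]
Taking imaginary parts and letting $z$ tend to a point of the top side, we obtain
\[
\rho\,v(z)=-\frac1\pi\int_\Gamma v(\zeta)\,d\arg(\zeta-z).
\]
Each short side contributes a nonpositive amount to the right-hand side, because its upper half is closer to $z$ than its lower half.

Let $V(x)=v(x,1)$ for $|x|<m$ and $V=0$ elsewhere, normalized by $\|V\|_{L^2}=1$. We have shown that $0\le\rho V\le\pi^{-1}\Pi_2*V$. Hence
\begin{equation}\label{form}
\int\big(1-e^{-2|\xi|}\big)|\hat V|^2\,d\xi\le1-\rho .
\end{equation}
Put $\ell=\sqrt m$. Let $W(x)$ be the mean of $V$ over $(x-\ell,x+\ell)$, so that $\hat W=\chi\hat V$ with $\chi(\xi)=\sin(\ell\xi)/(\ell\xi)$. From $1-e^{-2|\xi|}\ge2|\xi|/(1+2|\xi|)$ we get
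\[
2|\xi|\chi^2\le\Big(1+\frac2\ell\Big)\big(1-e^{-2|\xi|}\big),\qquad
1-\chi^2\le\min\{1,\ell|\xi|\}\le\frac{3\ell}2\big(1-e^{-2|\xi|}\big).
\]
The function $W$ belongs to $H^1(\RR)$ and is supported in $[-m-\ell,m+\ell]$. By \eqref{form} and the definition of $\mu$,
\[
\frac\mu{m+\ell}\Big(1-\frac{3\ell}2(1-\rho)\Big)\le\int|\xi||\hat W|^2\,d\xi\le\frac12\Big(1+\frac2\ell\Big)(1-\rho).
\]
Rearranging, we arrive at
\[
Q=\frac2{1-\rho}-1\le\frac{m+3\sqrt m+2}\mu+3\sqrt m-1\le\frac m\mu+6\sqrt m .\qedhere
\]
\end{proof}

\section{Extension to shorter rectangles}

We next follow the positive eigenfunction as $m$ decreases. Define
\[
m_0=\inf\{m\ge2:[m,\infty)\subset\mathcal M\}.
\]
The result of this section is the following theorem, which is proved at the end of Subsection \ref{sec:strict}.

\begin{theorem}\label{thm:short}
We have $2<m_0\le10$, and the following statements hold.
\begin{itemize}
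\item[\rm(a)] The conclusions of Theorem \ref{thm:long} are valid for every $m\ge m_0$.
\item[\rm(b)] There is $\varepsilon>0$ such that $3<\Lambda(m)<Q(m)$ for $m_0-\varepsilon<m<m_0$. For these rectangles, the Grunsky norm of the exterior conformal map is strictly smaller than its Teichm\"uller norm.
\end{itemize}
\end{theorem}

We identify the boundaries of different rectangles by horizontal stretching, and we transport densities as measures.

\subsection{Limits of positive eigenfunctions}

The point of the next lemma is that a positive eigenfunction cannot be absorbed by the essential spectrum.

\begin{lemma}\label{lem:closed}
The set $\mathcal M$ is closed.
\end{lemma}

\begin{proof}
Let $m_n\in\mathcal M$ converge to $m$. Normalize the corresponding solutions $\vp_n$ by $\int\alpha_n+\int\beta_n=1$. Passing to a subsequence, we may assume that $\rho_n\to\rho\ge\frac12$ and that $(\alpha_n,\beta_n)$ converges weakly to a probability measure.

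By \eqref{system}, the solutions are uniformly bounded away from the corner. So the limit consists of nonnegative integrable densities $\alpha,\beta$ and possibly an atom at the corner. For a fixed target other than a corner, the kernel of $T$ is continuous in the source. Hence \eqref{system} holds in the limit, with the atom as an additional source. The atom contributes only bounded terms.

Put $\psi(s)=\alpha(m-s)+\beta(1-s)$ for $0<s<1$. As in Lemma \ref{lem:shape}, $\alpha$ is bounded below by a positive constant near the corner, and hence so is $\psi$. The splitting $T=T_0+T_1$ gives
\[
\rho\,\psi(s)\ge\frac1\pi\int_0^1\frac{t\,\psi(t)}{t^2+s^2}\,dt-C .
\]
For $s<\delta$, the part $t>\delta$ of this integral is at least $\frac12\int_\delta^1\psi(t)\,dt/t$, which tends to infinity as $\delta\to0$. We can therefore fix $\delta>0$ such that
\begin{equation}\label{super}
\rho\,\psi(s)\ge\frac1\pi\int_0^\delta\frac{t\,\psi(t)}{t^2+s^2}\,dt+1\qquad(0<s<\delta).
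\end{equation}

Suppose that $\rho=\frac12$. Write $\lambda(t)=\log(\delta/t)$ and $w_N=\lambda_+-(\lambda-N)_+$. The substitution $s=te^{x}$ turns $\frac2\pi\frac{t\,ds}{t^2+s^2}$ into the even probability measure $\frac{dx}{\pi\cosh x}$. Apply Jensen's inequality to $\lambda_+$, and compute the average of $(\lambda-N)_+$ exactly. The result is
\[
\frac2\pi\int_0^\infty\frac{t\,w_N(s)}{t^2+s^2}\,ds\ge w_N(t)-e_N(t),\qquad
e_N(t)=\int_\RR\frac{(x-|\lambda(t)-N|)_+}{\pi\cosh x}\,dx .
\]
Multiplying \eqref{super} by $2w_N$ and integrating, we obtain
\[
2\int_0^\delta w_N\le\int_0^\delta\psi\,e_N .
\]
As $N\to\infty$, the left side tends to $2\delta$. The functions $e_N$ are uniformly bounded and tend to zero pointwise, so the right side tends to zero. This contradiction proves that $\rho>\frac12$.

By \eqref{T0}, the densities $\vp_n=(\rho_n-T_0)^{-1}T_1\vp_n$ are now bounded in $L^p$ for some $p>1$. Thus the limit has no atom, and $m\in\mathcal M$.
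\end{proof}

Since $2\notin\mathcal M$, Lemmas \ref{lem:exist} and \ref{lem:closed} show that
\begin{equation}\label{m0}
2<m_0\le10,\qquad [m_0,\infty)\subset\mathcal M .
\end{equation}

\subsection{Proof of the strict inequality}\label{sec:strict}

\begin{lemma}\label{lem:branch}
For $m$ near $m_0$, the system \eqref{system} has a real solution $(\rho_m,\alpha_m,\beta_m)$ that depends analytically on $m$ and is the nonnegative solution at $m=m_0$. It has the following properties.
\begin{itemize}
\item[\rm(i)] $\Lambda(m)=(1+\rho_m)/(1-\rho_m)>3$.
\item[\rm(ii)] $\beta_{m_0}(0)=0$, and $\beta_m(0)<0$ for all $m<m_0$ sufficiently close to $m_0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:long} and Lemma \ref{lem:match}, $\rho_{m_0}$ is a simple eigenvalue of the self-adjoint operator $T$ on $H_0^{-1/2}$. By Subsection \ref{sec:np}, it is therefore isolated and algebraically simple for \eqref{system} on $L^1$.

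After stretching, the kernel of $T$ is holomorphic in $m$ near $m_0$, and its modulus is bounded by a constant times the kernel at $m_0$. So $T$ is an analytic family of operators on $L^1$. Perturbation theory \cite[Chapter VII]{Ka} gives the branch of solutions. By \eqref{system}, $\beta_m(0)$ is analytic in $m$. Also, $\alpha_m$ and $\beta_m$ depend continuously on $m$, with all their derivatives, on compact sets that avoid the corner.

Stretching changes each Dirichlet integral by a factor between $m/m_0$ and $m_0/m$. Hence the first two min--max values of $D^*/D$ are continuous in $m$. At $m_0$ the second is strictly smaller than the first, since $\rho_{m_0}$ is simple and lies above the essential spectrum. For $m$ near $m_0$, the eigenvalue $\rho_m$ must therefore be the top of the spectrum. This proves (i).

For (ii), we claim that $m\in\mathcal M$ whenever $m$ is near $m_0$ and $\beta_m(0)\ge0$. For $0<s<\delta$, write \eqref{system} as
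\begin{align*}
\rho_m\,\alpha_m(m-s)&=\frac1\pi\int_0^\delta\frac{t\,\beta_m(1-t)}{t^2+s^2}\,dt+F_1(s),\\
\rho_m\,\beta_m(1-s)&=\frac1\pi\int_0^\delta\frac{t\,\alpha_m(m-t)}{t^2+s^2}\,dt+F_2(s).
\end{align*}
At $m=m_0$, Lemma \ref{lem:shape} shows that both densities are bounded below by a positive constant near the corner. As in the derivation of \eqref{super}, we can fix $\delta$ so that $F_1,F_2\ge2$ at $m_0$.

For this $\delta$, the functions $F_j$ are integrals of the densities against bounded kernels, and they depend continuously on $m$ in the uniform norm. So $F_1,F_2\ge1$ for $m$ near $m_0$. The integral operators displayed above are positive and have $L^1$ norm at most $\frac12<\rho_m$. Their Neumann series shows that $\alpha_m$ and $\beta_m$ are positive within distance $\delta$ of the corner.

On the rest of the two sides, the strict inequalities $\alpha_m(x)/x>0$ and $\beta_m'(y)/y>0$ of Lemma \ref{lem:shape} persist for $m$ near $m_0$. In particular $\beta_m\ge\beta_m(0)\ge0$ there, and the claim follows.

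By the definition of $m_0$, there are values $m\notin\mathcal M$ that tend to $m_0$ from below. For these, $\beta_m(0)<0$ by the claim. Since $\beta_{m_0}(0)\ge0$ and $\beta_m(0)$ is analytic in $m$, we obtain (ii).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:short}.}
The bounds on $m_0$ and part (a) follow from \eqref{m0} and Theorem \ref{thm:long}.

For part (b), let $f,g,K$ correspond to the solution in Lemma \ref{lem:branch}. Then $K=\Lambda(m)>3$. By \eqref{system}, $\beta_m$ is real-analytic on $(-1,1)$. In view of \eqref{conj}, $f$ and $g$ extend holomorphically across the short side near the point $m$. By symmetry they are real on the real axis. For small $t\ge0$, set
\[
a(t)=f(m-t),\qquad b(t)=g(m+t).
\]
By local boundary regularity, $a$ and $b$ depend continuously on $m$ in $C^2[0,t_0]$ for some fixed $t_0>0$. The relations \eqref{jump} and the harmonicity of $u$ give
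\begin{equation}\label{jets}
a(0)=b(0),\qquad a'(0)=\eta,\qquad b'(0)=K\eta,\qquad a''(0)=b''(0),
\end{equation}
where $\eta=-\frac12(1-\rho_m)\beta_m(0)$.

At $m=m_0$ we have $\eta=0$, and so $f'(m_0)=0$. The function $f$ is univalent in a half-disk centered at $m_0$, which excludes a zero of $f'$ of order greater than one. Moreover, $f$ increases on $(-m_0,m_0)$, because it is injective, $f(0)=0$, and \eqref{upos} holds. Hence at $m=m_0$,
\[
a''(0)=b''(0)=-\gamma\qquad\text{for some }\gamma>0 .
\]

Now let $m\uparrow m_0$. Then $\eta\to0^+$ by Lemma \ref{lem:branch}. By \eqref{jets}, $a$ and $b$ increase until their first critical points $t_1\sim\eta/\gamma$ and $t_2\sim K\eta/\gamma$, and
\[
a(t_1)-a(0)\sim\frac{\eta^2}{2\gamma},\qquad b(t_2)-b(0)\sim\frac{K^2\eta^2}{2\gamma}.
\]
Since $K>3$, there is $\varepsilon>0$ such that
\begin{equation}\label{mismatch}
a(t_1)<b(t_2)\qquad\text{for }m_0-\varepsilon<m<m_0 .
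\end{equation}

Suppose that $Q(m)=\Lambda(m)=K$ for one such $m$, and let $\Phi$ be an extremal reflection. By Lemma \ref{lem:match},
\[
g\big(\Phi(m-t)\big)=a(t)\qquad(0\le t\le t_1).
\]
By \eqref{mismatch}, the path $t\mapsto m+b^{-1}(a(t))$ is defined on $[0,t_1]$ and stays in $[m,m+t_2)$, where $g'\ne0$. It has the same initial point and the same image under $g$ as the path $t\mapsto\Phi(m-t)$. Since $g$ is locally injective along it, the two paths coincide.

In particular, $g$ is locally injective at $\Phi(m-t_1)$. Then $f=L_K^{-1}\circ g\circ\Phi$ is locally injective at the interior point $m-t_1$. This is impossible, because $f'(m-t_1)=0$. Hence $Q(m)>\Lambda(m)$.\qed

\section{Conclusion}

For every rectangle of aspect ratio at least $m_0$, and in particular at least $10$, we have identified the reflection coefficient and the unique extremal reflection. Both are given by the positive solution of the linear system \eqref{system}, and the coefficient grows like $m/\mu$. This answers K\"uhnau's question on long rectangles affirmatively. Immediately below $m_0$, critical points of the eigenfunction enter through the short sides, and Ahlfors' inequality becomes strict. Since equality holds for all triangles \cite{We}, four is the least number of sides for which a convex polygon can have different Grunsky and Teichm\"uller norms.

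We have not determined $Q(m)$ for $1.037\le m<m_0$, and we have located $m_0$ only within $(2,10]$. The proof of Theorem \ref{thm:short} suggests that just below $m_0$ the extremal quadratic differential has two simple zeros on the long axis. Constructing this differential would be the next step toward the remaining range.

\begin{thebibliography}{99}\small
\bibitem{Ah52} L. V. Ahlfors, Remarks on the Neumann--Poincar\'e integral equation, \emph{Pacific J. Math.} 2 (1952), 271--280.
\bibitem{Ah63} L. V. Ahlfors, Quasiconformal reflections, \emph{Acta Math.} 109 (1963), 291--301.
\bibitem{AKM} K. Ando, H. Kang and Y. Miyanishi, Spectral structure of the Neumann--Poincar\'e operator on thin domains in two dimensions, arXiv:2006.14377.
\bibitem{HKV} P. Hariri, R. Kl\'en and M. Vuorinen, \emph{Conformally Invariant Metrics and Quasiconformal Mappings}, Springer, 2020.
\bibitem{HKL} J. Helsing, H. Kang and M. Lim, Classification of spectra of the Neumann--Poincar\'e operator on planar domains with corners by resonance, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 991--1011.
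\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{KPS} D. Khavinson, M. Putinar and H. S. Shapiro, Poincar\'e's variational problem in potential theory, \emph{Arch. Ration. Mech. Anal.} 185 (2007), 143--184.
\bibitem{Kr04} S. L. Krushkal, Quasireflections, Fredholm eigenvalues and Finsler metrics, \emph{Doklady Math.} 69 (2004), 221--224.
\bibitem{Kr05} S. L. Krushkal, Quasiconformal extensions and reflections, in \emph{Handbook of Complex Analysis: Geometric Function Theory}, Vol.~2, Elsevier, 2005, 507--553.
\bibitem{Kr18a} S. L. Krushkal, Quasiconformal features and Fredholm eigenvalues of convex polygons, arXiv:1806.02760.
\bibitem{Kr18b} S. L. Krushkal, A question of K\"uhnau, arXiv:1808.02845.
\bibitem{Krz} J. G. Krzy\.z, Conjugate holomorphic eigenfunctions and extremal quasiconformal reflection, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 10 (1985), 305--311.
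\bibitem{Ku82} R. K\"uhnau, Quasikonforme Fortsetzbarkeit, Fredholmsche Eigenwerte und Grunskysche Koeffizientenbedingungen, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 7 (1982), 383--391.
\bibitem{Ku86} R. K\"uhnau, Wann sind die Grunskyschen Koeffizientenbedingungen hinreichend f\"ur $Q$-quasikonforme Fortsetzbarkeit?, \emph{Comment. Math. Helv.} 61 (1986), 290--307.
\bibitem{Ku88} R. K\"uhnau, M\"oglichst konforme Spiegelung an einer Jordankurve, \emph{Jber. Deutsch. Math.-Verein.} 90 (1988), 90--109.
\bibitem{KKMS} T. Kulczycki, M. Kwa\'snicki, J. Ma{\l}ecki and A. St\'os, Spectral properties of the Cauchy process on half-line and interval, \emph{Proc. London Math. Soc.} 101 (2010), 589--622.
\bibitem{KKN} A. Kushaeva, K. Kushaeva and S. Nasyrov, Quasiconformal reflection with respect to the boundary of an isosceles trapezoid, arXiv:2408.01821.
\bibitem{NSV} S. Nasyrov, T. Sugawa and M. Vuorinen, Moduli of quadrilaterals and quasiconformal reflection, \emph{J. Math. Anal. Appl.} 524 (2023), 127092.
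\bibitem{Nu} R. D. Nussbaum, Eigenvectors of nonlinear positive operators and the linear Krein--Rutman theorem, in \emph{Fixed Point Theory}, Lecture Notes in Math. 886, Springer, 1981, 309--330.
\bibitem{PP} K.-M. Perfekt and M. Putinar, The essential spectrum of the Neumann--Poincar\'e operator on a domain with corners, \emph{Arch. Ration. Mech. Anal.} 223 (2017), 1019--1033.
\bibitem{Sc} M. Schiffer, Fredholm eigenvalues and Grunsky matrices, \emph{Ann. Polon. Math.} 39 (1981), 149--164.
\bibitem{St} K. Strebel, On the existence of extremal Teichmueller mappings, \emph{J. Analyse Math.} 30 (1976), 464--480.
\bibitem{We} S. Werner, Spiegelungskoeffizient und Fredholmscher Eigenwert f\"ur gewisse Polygone, \emph{Ann. Acad. Sci. Fenn. Math.} 22 (1997), 165--186.
\end{thebibliography}

\end{document}
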